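\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}[1]{\textbf{\boldmath #1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Rectification and the persistent Whitehead theorem]{Short proofs of sharp rectification of interleavings and of the persistent Whitehead theorem}
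\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanari and Scoccola compare the homotopy-invariant notions of interleaving by means of a rectification theorem and a persistent Whitehead theorem. We prove a stronger form of their Whitehead theorem by an induction over the skeleta of a mapping cylinder. We prove rectification, with constant $3$, by a direct construction. Their rectification theorem claims every constant greater than $2$, but this is false: we show that $3$ is optimal, already for spaces.
\end{abstract}

\maketitle

\section{Introduction}

\para{Context.}
An interleaving between persistent spaces is a pair of morphisms that are inverse to each other up to a shift of the parameter. There are three common ways to make this notion homotopy-invariant. One can ask for a strict interleaving between weakly equivalent diagrams, which is a \emph{homotopy interleaving} in the sense of Blumberg and Lesnick (\cite{BL}). One can ask for an \emph{interleaving in the homotopy category} of diagrams. Or one can ask only for an interleaving of diagrams valued in the homotopy category of spaces, a \emph{homotopy commutative interleaving}. Each notion implies the next, so the associated distances satisfy $d_{HI}\geq d_{IHC}\geq d_{HC}$.

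\para{Problem statement.}
The two main theorems of Lanari and Scoccola (\cite{LS}) go from weaker notions of interleaving to stronger ones. Their Theorem~A asserts that a $\delta$-homotopy commutative interleaving of one-parameter diagrams yields a $c\delta$-homotopy interleaving for all $c>2$. Their Theorem~B asserts that two $d$-dimensional persistent complexes are $4(d+1)\delta$-interleaved in the homotopy category as soon as some morphism between them induces $\delta$-interleavings in homotopy groups. The combination settles a version of the persistent Whitehead conjecture of \cite[Section~8]{BL}. Halder, Sau, and Sen (\cite{HSS}) have since obtained an equivariant form of Theorem~B, with the same constant. We look for direct proofs of the two theorems.

\para{Contributions.}
The first theorem cannot be proved as stated, since it fails for $2<c<3$. We prove the best statement that is true.

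\begin{thmx}\label{thmA}
\leavevmode
\begin{enumerate}
\item For any cofibrantly generated model category $\M$ and any $\delta>0$, objects of $\M^\RR$ that are $\delta$-homotopy commutative interleaved are $3\delta$-homotopy interleaved.
\item For every $0\leq c<3$ there are $\delta>0$ and $X,Y\in\Top^\RR$ that are $\delta$-homotopy commutative interleaved but not $c\delta$-interleaved in the homotopy category, and hence not $c\delta$-homotopy interleaved.
\end{enumerate}
\end{thmx}

The inequality $d_{HI}\leq 2d_{HC}$ of \cite{LS} must therefore be replaced by $d_{HI}\leq 3d_{HC}$. Remark~\ref{error} locates the error. Part~(2) also shows that $d_{IHC}\neq d_{HC}$, which answers one of the questions in \cite[Remark~3.13]{LS}.

Our proof of part~(1) takes two ideas from \cite{LS}: rectify a single zig-zag of the interleaving, and pull back along trivial fibrations. The proof there studies the functor $\Ho(\M^\ZZ)\to\Ho(\M)^\ZZ$, shows that homotopy interleavings compose, and passes to ever finer discretizations. We need none of these steps, and no model structure on diagrams. We observe instead that the mapping path objects of the morphisms in the zig-zag already fit together into the required strict diagram.

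We prove the second theorem in full generality and with a stronger conclusion.

\begin{thmx}\label{thmB}
Let $m\geq 1$, $d\geq 0$, and $\delta\geq 0\in\RR^m$. Suppose that $X,Y\in\Sp^{\RR^m}$ are persistent CW-complexes of dimension at most $d$ (when $\Sp=\Top$), or are projective cofibrant and pointwise $d$-skeletal (when $\Sp=\sSet$). Then every morphism $X\to Y^\delta$ of $\Ho(\Sp^{\RR^m})$ that induces $\delta$-interleavings in all homotopy groups is part of a $(\delta,(4d+3)\delta)$-interleaving in the homotopy category. In particular, $X$ and $Y$ are $4(d+1)\delta$-interleaved in the homotopy category.
\end{thmx}

The proof in \cite[Section~5]{LS} replaces the morphism by a fibration and establishes a shifted lifting property by a three-stage simplicial argument due to Jardine (\cite[Section~3]{J}). It then solves one lifting problem to find an inverse on one side, and a second to show that it is an inverse on the other. We replace the morphism by the inclusion into its mapping cylinder. A few lines with the exact sequence of a pair then take the place of the lifting lemma. A single retraction gives both interleaving identities, which is why the total shift drops from $8(d+1)\delta$ to $4(d+1)\delta$.

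This is an adaptation of the classical proof of Whitehead's theorem by compression (\cite[Section~4.1]{Ha}). That method has long been used for inverse systems in shape theory; see \cite{MS}, and \cite{EG,Mo} for Whitehead theorems in that setting. The observation that a cell costs two shifts is Jardine's.

\para{Structure of the paper.}
Section~\ref{background} sets up notation. Section~\ref{rectification} contains the proof of Theorem~\ref{thmA}, and Section~\ref{whitehead} that of Theorem~\ref{thmB}. The two proofs are independent of each other and use no result of \cite{LS}.

\section{Background and conventions}\label{background}

\subsection{Model categories and spaces}
We write $[f]$ for the image in $\Ho(\M)$ of a morphism $f$ of a model category $\M$. We use the following standard facts (\cite[Chapter~1]{Ho}). Morphisms in $\Ho(\M)$ from a cofibrant object to a fibrant one are homotopy classes of morphisms of $\M$. A product of fibrant objects is also their product in $\Ho(\M)$. A left homotopy with cofibrant domain can be lifted along a fibration, given a lift of one of its ends.

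The symbol $\Sp$ stands for $\Top$ or $\sSet$, with the usual model structure. Weak equivalences of diagrams are defined pointwise, and diagrams of spaces carry the projective model structure (\cite[Section~11.6]{Hi}). For $r$ in a poset and a space $A$, let $r\odot A$ be the diagram equal to $A$ at indices $s\geq r$ and empty elsewhere. A morphism $r\odot A\to Z$ is the same as a map $A\to Z(r)$. A \define{homotopy} between morphisms $K\to Z$ of diagrams of topological spaces is a natural transformation $K\times I\to Z$, where $I=[0,1]$. If $K$ is cofibrant, morphisms $K\to Z$ in the homotopy category are homotopy classes in this sense.

\subsection{Interleavings}
Let $\ZZ$ and $\RR$ be the posets of integers and real numbers, and give $\RR^m$ the product order. For a functor $X$ on $\RR^m$ and $\eps\in\RR^m$, put $X^\eps(r)=X(r+\eps)$. When $\eps\geq0$, the structure morphisms define a morphism $X\to X^\eps$. We denote all such morphisms by $\sigma$.

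An \define{$(\eps,\delta)$-interleaving} is a pair $f\colon X\to Y^\eps$, $g\colon Y\to X^\delta$ with $g^\eps f=\sigma$ and $f^\delta g=\sigma$. If $\eps=\delta$ we call it a \define{$\delta$-interleaving}. Composing with $\sigma$ lets us increase $\eps$ and $\delta$ at will. Objects $X,Y\in\M^{\RR^m}$ are
\begin{itemize}
\item \define{$(\eps,\delta)$-homotopy interleaved} if they are weakly equivalent to objects $X'$ and $Y'$, respectively, that are $(\eps,\delta)$-interleaved;
\item \define{$(\eps,\delta)$-interleaved in the homotopy category} if there is a pair $f,g$ as above in $\Ho(\M^{\RR^m})$;
\item \define{$(\eps,\delta)$-homotopy commutative interleaved} if there is such a pair in $\Ho(\M)^{\RR^m}$.
\end{itemize}
For $m=1$, the infima of the admissible values of $\eps=\delta$ are $d_{HI}$, $d_{IHC}$, and $d_{HC}$, respectively.

\section{From interleavings in $\Ho(\M)^\RR$ to interleavings in $\M^\RR$}\label{rectification}

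\subsection{Upper bound}

We first rectify a zig-zag.

\begin{lem}\label{zigzag}
For $n\in\ZZ$, let $A_n$ be a fibrant object of $\M$, let $\varphi_n\colon A_n\to A_{n+2}$ be a morphism of $\M$, and let $a_n\colon A_n\to A_{n+1}$ be a morphism of $\Ho(\M)$. Suppose that $a_{n+1}a_n=[\varphi_n]$ for all $n$. Then there are trivial fibrations $p_n\colon C_n\to A_n$ and morphisms $c_n\colon C_n\to C_{n+1}$ of $\M$ such that
\begin{equation}\label{strict}
p_{n+2}\,c_{n+1}\,c_n=\varphi_n\,p_n .
\end{equation}
\end{lem}

\begin{proof}
Represent $(\mathrm{id},a_n)\colon A_n\to A_n\times A_{n+1}$ by a morphism out of a cofibrant replacement of $A_n$. Factor this morphism as a trivial cofibration followed by a fibration
\[
(p_n,q_n)\colon C_n\to A_n\times A_{n+1}.
\]
Then $C_n$ is cofibrant and fibrant, $p_n$ is a trivial fibration, and $[q_n]=a_n[p_n]$.

In $\Ho(\M)$, the morphism $(q_n,\varphi_np_n)\colon C_n\to A_{n+1}\times A_{n+2}$ lifts along $(p_{n+1},q_{n+1})$. Indeed, $[p_{n+1}]^{-1}[q_n]$ is a lift, because
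\[
[q_{n+1}][p_{n+1}]^{-1}[q_n]=a_{n+1}a_n[p_n]=[\varphi_np_n].
\]
By homotopy lifting, there is a strict lift $c_n\colon C_n\to C_{n+1}$. Thus $p_{n+1}c_n=q_n$ and $q_{n+1}c_n=\varphi_np_n$ for all $n$, and so $p_{n+2}c_{n+1}c_n=q_{n+1}c_n=\varphi_np_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
Let $X,Y\in\M^\RR$ be $\delta$-homotopy commutative interleaved. After rescaling $\RR$ and applying a fibrant replacement functor pointwise, we may assume that $\delta=1$ and that $X$ and $Y$ take fibrant values. Put $A_n=X(n)$ for $n$ even and $A_n=Y(n)$ for $n$ odd. Apply Lemma~\ref{zigzag} to the structure morphisms $\varphi_n$ and the interleaving morphisms $a_n$. This gives a diagram $C\in\M^\ZZ$.

Let $e(r)$ be the least even integer that is at least $r$, and $o(r)$ the least odd one. Define
\[
X'(r)=X(r)\times_{X(e(r))}C_{e(r)},\qquad Y'(r)=Y(r)\times_{Y(o(r))}C_{o(r)}.
\]
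By \eqref{strict}, these pullbacks are functorial in $r$. The projections $X'\to X$ and $Y'\to Y$ are pointwise pullbacks of the trivial fibrations $p_n$, so they are weak equivalences. The diagram $X'$ agrees with $C$ on the even integers, and $Y'$ agrees with $C$ on the odd ones. Since $e(r)+1<r+3$, we can form the composite
\[
f_r\colon X'(r)\to X'(e(r))=C_{e(r)}\to C_{e(r)+1}=Y'(e(r)+1)\to Y'(r+3).
\]
Define $g_r\colon Y'(r)\to X'(r+3)$ in the same way, using $o(r)$.

For $r\leq s$, both paths around the naturality square of $f$ equal $X'(r)\to C_{e(r)}\to C_{e(s)+1}\to Y'(s+3)$. The composite $g_{r+3}f_r$ equals $X'(r)\to C_{e(r)}\to C_{o(r+3)+1}\to X'(r+6)$, which is a structure morphism of $X'$. The same holds with $X'$ and $Y'$ exchanged, so $f$ and $g$ form a $3$-interleaving.
\end{proof}

\subsection{Lower bound}

This subsection serves only to show that the constant $3$ cannot be lowered. We construct two persistent abelian groups that are interleaved up to a sign, and then apply a functor to spaces that forgets signs up to homotopy.

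Fix an integer $\ell\geq1$, and put $k=3\ell-2$, $T=6\ell$, and $N=15^{2\ell}$. Choose an integer $\omega$ with $\omega\equiv1 \pmod{3^{2\ell}}$ and $\omega\equiv-1\pmod{5^{2\ell}}$. For $n\in\ZZ$, consider the topological groups and the integers
\[
\Gamma_n=\begin{cases}\Z& n<T,\\ \Z/N& T\leq n<2T,\\ \R/\Z& 2T\leq n,\end{cases}
\qquad
(\alpha_n,\beta_n)=\begin{cases}(1,1)& n<0,\\ (3^\ell\, 15^n,\ 5^\ell\, 15^n)& n\geq0.\end{cases}
\]
The maps $\Z\to\Z/N\to\R/\Z$ with $1\mapsto1\mapsto1/N$, together with identities, give canonical homomorphisms $\Gamma_n\to\Gamma_{n'}$ for $n\leq n'$. We let an integer stand for the corresponding multiple of the canonical homomorphism. If $0\leq n'-n\leq T$, the case $\Z\to\R/\Z$ does not occur, so every continuous homomorphism $\Gamma_n\to\Gamma_{n'}$ is given by an integer. This integer is unique if the groups are both $\Z$ or both $\R/\Z$, and unique modulo $N$ otherwise.

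Define $\ZZ$-indexed diagrams $G$ and $H$ by $G(n)=H(n)=\Gamma_n$. The structure morphism from $n-1$ to $n$ is $\alpha_n/\alpha_{n-1}$ in $G$ and $\beta_n/\beta_{n-1}$ in $H$, with one exception: $H(2T-1)\to H(2T)$ is $15\omega$ instead of $15$.

\begin{lem}\label{uptosign}
The integers $f_n=\beta_{n+\ell}/\alpha_n\colon G(n)\to H(n+\ell)$ and $g_n=\alpha_{n+\ell}/\beta_n\colon H(n)\to G(n+\ell)$ satisfy each identity required of an $\ell$-interleaving, naturality included, up to sign.
\end{lem}

\begin{proof}
It suffices to check naturality for consecutive indices. An identity that does not involve the exceptional morphism is an equality of integers. The others have source $\Z/N$ and involve only $f_n=5^{2\ell}$ and $g_n=3^{2\ell}$. Naturality of $f$, naturality of $g$ up to sign, and $f^\ell g=\sigma$ then follow, respectively, from
\[
5^{2\ell}\omega\equiv5^{2\ell},\qquad 3^{2\ell}\omega\equiv-3^{2\ell},\qquad 15^{2\ell}\omega\equiv15^{2\ell}\pmod N.\qedhere
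\]
\end{proof}

\begin{lem}\label{arithmetic}
There are no natural transformations $\lambda\colon G\to H^k$ and $\mu\colon H\to G^k$ of diagrams of topological groups such that $\mu^k\lambda=\sigma$.
\end{lem}

\begin{proof}
Suppose that there are, and represent their components by integers. For a fixed $n<-2k$ we have $\mu_{n+k}\lambda_n=1$. After possibly negating both $\lambda$ and $\mu$, we may assume that $\lambda_n=1$. Since $2k<T$, naturality gives $\lambda_0\alpha_0=\beta_k$ in $\Z$, and we also have $\mu_k\lambda_0=15^{2k}$ in $\Z$. Hence
\[
\lambda_0=3^{2\ell-2}\,5^{4\ell-2},\qquad \mu_k=3^{4\ell-2}\,5^{2\ell-2}.
\]
For $n\geq0$, naturality gives $15\lambda_{n+1}\equiv15\lambda_n\pmod{3^{2\ell}}$ and $15\mu_{n+1}\equiv\pm15\mu_n\pmod{5^{2\ell}}$, where the minus sign occurs exactly for $n+1=2T$. Therefore
\begin{equation}\label{congruences}
\lambda_{2T}\equiv\lambda_0\pmod{3^{2\ell-1}},\qquad \mu_{2T+k}\equiv-\mu_k\pmod{5^{2\ell-1}}.
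\end{equation}
In particular, the exponent of $3$ in $\lambda_{2T}$ and the exponent of $5$ in $\mu_{2T+k}$ are both $2\ell-2$. These two integers represent endomorphisms of $\R/\Z$, so their product is exactly $15^{2k}$. It follows that $(\lambda_{2T},\mu_{2T+k})=\pm(\lambda_0,\mu_k)$. The minus sign contradicts the first congruence in \eqref{congruences}, and the plus sign contradicts the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Let $B$ be the classifying space functor, and let $S^\infty\subseteq\mathbb{C}^\infty$ be the unit sphere. For $\Gamma$ one of our groups, put
\[
F(\Gamma)=(B\Gamma\times S^\infty)/(\Z/2),
\]
where $\Z/2$ acts by $B(-1)$ on the first factor and antipodally on the second. The map $F(-1)$ sends $[x,v]$ to $[x,-v]$, so it is homotopic to the identity through the maps $[x,v]\mapsto[x,e^{\pi it}v]$. By Lemma~\ref{uptosign}, the persistent spaces
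\[
X(r)=F(G(\lfloor r\rfloor)),\qquad Y(r)=F(H(\lfloor r\rfloor))
\]
are $\ell$-homotopy commutative interleaved. We show that they are not $k$-interleaved in the homotopy category. This suffices, since $c\ell\leq k$ for large $\ell$.

Suppose that they are. Restrict $X$ and $Y$ to $\ZZ$ and replace them by cofibrant diagrams. The interleaving is then represented by morphisms $f\colon X\to Y^k$ and $g\colon Y\to X^k$ whose two composites are homotopic to $\sigma$. The double covers $B\Gamma\times S^\infty\to F(\Gamma)$ pull back to connected double covers $\tilde X\to X$ and $\tilde Y\to Y$, with natural weak equivalences $\tilde X\to BG$ and $\tilde Y\to BH$. The structure morphisms of these covers are equivariant, so the cover at each index is the pullback of the cover at the next.

For $n\geq2T$ the covers are universal, and the structure morphisms of $X$ and $Y$ are isomorphisms on $\pi_1=\Z/2$. Hence so are $f_n$ and $g_n$, and each has exactly two equivariant lifts. For any $n$, the two lifts of $f_{n+1}$ pull back to two distinct compatible lifts of $f_n$, and $f_n$ has no others because $X(n)$ is connected. So $f$ has a natural lift $\tilde f$, and likewise $g$ has a natural lift $\tilde g$. Lift the homotopy from $\sigma$ to $g^kf$, starting at $\sigma\colon\tilde X\to\tilde X^{2k}$. By uniqueness of path lifting, the lifted homotopy is natural. It ends at one of the two natural lifts of $g^kf$. After possibly composing $\tilde g$ with the deck transformation, we therefore have $\tilde g^k\tilde f\simeq\sigma$.

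Finally, for $0\leq n'-n\leq T$, the functor $B$ identifies continuous homomorphisms $\Gamma_n\to\Gamma_{n'}$ with homotopy classes of maps $B\Gamma_n\to B\Gamma_{n'}$. For discrete abelian groups, this is the classification of maps between Eilenberg--MacLane spaces. In the remaining cases $\Gamma_n$ is $\Z/N$ or $\R/\Z$, the target is a $K(\Z,2)$, and this is the isomorphism $\operatorname{Hom}(\Gamma_n,\R/\Z)\cong H^2(B\Gamma_n;\Z)$. Since $k+1\leq 2k\leq T$, the lifts $\tilde f$ and $\tilde g$ give natural transformations $\lambda\colon G\to H^k$ and $\mu\colon H\to G^k$ with $\mu^k\lambda=\sigma$. This contradicts Lemma~\ref{arithmetic}.
\end{proof}

\begin{rmk}\label{error}
The error in \cite{LS} is in Proposition~3.5. It claims that $\ell$-homotopy commutative interleaved $\ZZ$-indexed diagrams are $2\ell$-homotopy interleaved (our $\ell$ is called $m$ there). The case $\ell=1$ is proved correctly, and the general case is said to be analogous. That case compares a diagram $A$ with $n\mapsto A(2\ell\lfloor n/2\ell\rfloor)$, which costs a shift of $2\ell-1$, and then crosses the zig-zag, which costs $\ell$. The total is $3\ell-1$, which equals $2\ell$ only for $\ell=1$. Our example shows that $3\ell-1$ cannot be lowered for any $\ell$. With the corrected count, the argument of \cite{LS} gives every constant $c>3$.
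\end{rmk}

\section{From interleavings in homotopy groups to interleavings in $\Ho(\Sp^{\RR^m})$}\label{whitehead}

We recall the terms used in Theorem~\ref{thmB}, following \cite{LS}.

\begin{defn}
For $X\in\Sp^{\RR^m}$, $x\in X(r)$, and $n\geq1$, the persistent group $\pi_n(X,x)$ has value $\pi_n(X(s),x)$ at $s\geq r$ and is trivial elsewhere. Here we also write $x$ for its images under the structure morphisms. A morphism $f\colon X\to Y^\eps$ \define{induces $(\eps,\delta)$-interleavings in all homotopy groups} if $\pi_0(X)\to\pi_0(Y)^\eps$ and each of the morphisms $\pi_n(X,x)\to\pi_n(Y,f(x))^\eps$ is part of an $(\eps,\delta)$-interleaving. For a morphism of the homotopy category, the condition is imposed on any representative between cofibrant and fibrant replacements.
\end{defn}

\begin{defn}
An object $K\in\Top^{\RR^m}$ is a \define{persistent CW-complex relative to $L$}, of dimension at most $d$, if it has a filtration $L=K_{-1}\subseteq K_0\subseteq\dots\subseteq K_d=K$ in which $K_{n-1}\to K_n$ is a pushout of a coproduct of morphisms $r\odot S^{n-1}\to r\odot D^n$. The resulting maps $D^n\to K(r)$ are the \define{$n$-cells}. When $L$ is not mentioned, it is empty.
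\end{defn}

A persistent CW-complex $K$ is cofibrant, and $K(r)$ is a CW-complex with skeleta $K_n(r)$. The next lemma, a weak form of \cite[Proposition~4.5]{LS}, is needed only for simplicial sets.

\begin{lem}\label{realization}
The geometric realization of a projective cofibrant, pointwise $d$-skeletal $X\in\sSet^{\RR^m}$ is a persistent CW-complex of dimension at most $d$.
\end{lem}

\begin{proof}
The object $X$ is a retract of one built by attaching cells $r\odot\Delta^n$ along their boundaries. In the latter, the structure morphisms are injective, and each simplex $\tau$ of the union is present exactly at the indices $r\geq b(\tau)$, where $b(\tau)$ is the index of the cell that introduced it. Both properties pass to retracts. So the $n$-skeleton of $X$ arises from the $(n-1)$-skeleton by attaching $b(\tau)\odot\Delta^n$ for each nondegenerate $n$-simplex $\tau$ of $\bigcup_rX(r)$. Realization preserves these pushouts.
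\end{proof}

The hypothesis on homotopy groups enters only through the following lemma.

\begin{lem}\label{disc}
Suppose that an inclusion $X\subseteq Z$ in $\Top^{\RR^m}$ induces $(0,\eps)$-interleavings in all homotopy groups. Let $n\geq1$ and let $u\colon(D^n,S^{n-1})\to(Z(r),X(r))$ be a map of pairs.
\begin{enumerate}
\item The restriction of $u$ to $S^{n-1}$ extends to a map $D^n\to X(r+\eps)$.
\item In $Z(r+2\eps)$, the map $u$ is homotopic relative to $S^{n-1}$ to a map into $X(r+2\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take as base point the image of a point of $S^{n-1}$, and consider at each index $s\geq r$ the exact sequence
\[
\pi_n(X)\to\pi_n(Z)\to\pi_n(Z,X)\xrightarrow{\ \partial\ }\pi_{n-1}(X)\to\pi_{n-1}(Z).
\]
The class $\partial[u]$ is trivial in $Z(r)$, so by one interleaving identity it is trivial in $X(r+\eps)$. This is (1). By exactness, the image of $[u]$ at $r+\eps$ comes from a class in $\pi_n(Z(r+\eps))$. By the other interleaving identity, the image of that class at $r+2\eps$ comes from $\pi_n(X(r+2\eps))$. So $[u]$ is trivial at $r+2\eps$, which is (2).
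\end{proof}

Deformations of individual cells assemble in the usual way.

\begin{lem}\label{assemble}
Let $K$ be a relative persistent CW-complex, let $V\subseteq Z$ in $\Top^{\RR^m}$, and let $h\colon K\to Z$ send $K_{n-1}$ into $V$. Suppose that, for every $n$-cell $e\colon D^n\to K(r)$, the map $h_re$ is homotopic relative to $S^{n-1}$ to a map into $V(r)$. Then $h$ is homotopic relative to $K_{n-1}$ to a morphism that sends $K_n$ into $V$.
\end{lem}

\begin{proof}
Since $-\times I$ preserves colimits, the given homotopies and the constant homotopy on $K_{n-1}$ glue to a homotopy $K_n\times I\to Z$. It extends to a homotopy of $h$, because $K_n\to K$ is a projective cofibration and evaluation at $0$, from the pointwise path space of $Z$ to $Z$, is a trivial fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Geometric realization preserves shifts and homotopy groups, and induces an equivalence between the homotopy categories of diagrams (\cite[Theorem~11.6.5]{Hi}). By Lemma~\ref{realization}, we may thus assume that $\Sp=\Top$. Put $W=Y^\delta$ and $\eps=2\delta$. The given morphism is represented by some $f\colon X\to W$, which induces $(0,\eps)$-interleavings in all homotopy groups. The pairs $(W(r),W_n(r))$ are $n$-connected, so by applying Lemma~\ref{assemble} with $V=W_n$ for $n=0,\dots,d$, we may assume that $f(X_n)\subseteq W_n$ for all $n$.

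Let $Z$ be the pointwise mapping cylinder of $f$, with inclusions $i\colon X\to Z$ and $j\colon W\to Z$. Then $j$ is a weak equivalence, $i\simeq jf$, and $i$ satisfies the hypothesis of Lemma~\ref{disc}. The filtration
\[
Z_n=X\cup(X_{n-1}\times I)\cup W_n
\]
makes $Z$ a persistent CW-complex relative to $X$. Its $n$-cells are those of $W$ and the cylinders on the $(n-1)$-cells of $X$. In particular, $W\subseteq Z_d$ and $Z=Z_{d+1}$.

We claim that, for $0\leq n\leq d$, there is a morphism
\[
h_n\colon Z\to Z^{(2n+1)\eps}\quad\text{with}\quad h_n\simeq\sigma\text{ relative to }X\quad\text{and}\quad h_n(Z_n)\subseteq X^{(2n+1)\eps}.
\]
By the interleaving in $\pi_0$, each point of $Z(r)$ can be joined to $X(r+\eps)$ by a path in $Z(r+\eps)$. So Lemma~\ref{assemble} deforms $\sigma\colon Z\to Z^\eps$ into a suitable $h_0$. Given $h_{n-1}$, Lemma~\ref{disc}(2) applies to its composite with each $n$-cell. So Lemma~\ref{assemble} deforms $\sigma h_{n-1}\colon Z\to Z^{(2n+1)\eps}$ into a suitable $h_n$. This proves the claim.

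Let $\eta=(2d+2)\eps=4(d+1)\delta$. By Lemma~\ref{disc}(1), applied to the composite of $h_d$ with each $(d+1)$-cell, the morphism $\sigma h_d\colon Z_d\to X^\eta$ extends to a morphism $\rho\colon Z\to X^\eta$. Put $g=\rho j\colon W\to X^\eta$. Since both $X$ and $W$ lie in $Z_d$, we have
\[
gf\simeq\rho i=\sigma
\qquad\text{and}\qquad
j^\eta f^\eta g\simeq i^\eta\rho j=\sigma h_dj\simeq j^\eta\sigma .
\]
As $j^\eta$ is a weak equivalence, $[f]$ and $[g]$ form a $(0,\eta)$-interleaving between $X$ and $W=Y^\delta$ in the homotopy category. Equivalently, $[f]$ and $[g]^{-\delta}$ form a $(\delta,(4d+3)\delta)$-interleaving between $X$ and $Y$.
\end{proof}

For $m=1$, the two theorems stated in \cite{LS} would together give a $c\delta$-homotopy interleaving for every $c>8(d+1)$. This conclusion remains true, because the gain in Theorem~\ref{thmB} makes up for the loss in Theorem~\ref{thmA}.

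\begin{cor}
Let $m=1$ and $\delta>0$, and let $X$ and $Y$ be as in Theorem~\ref{thmB}. If some morphism $X\to Y^\delta$ of the homotopy category induces $\delta$-interleavings in all homotopy groups, then $X$ and $Y$ are $(8d+7)\delta$-homotopy interleaved.
\end{cor}

\begin{proof}
By Theorem~\ref{thmB}, $X$ and $Y^{-(2d+1)\delta}$ are $(2d+2)\delta$-interleaved in the homotopy category. By Theorem~\ref{thmA}(1), they are $(6d+6)\delta$-homotopy interleaved. Shifting back, $X$ and $Y$ are $((4d+5)\delta,(8d+7)\delta)$-homotopy interleaved.
\end{proof}

\end{document}
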